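\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\half}{\tfrac12}
\newcommand{\ab}{\bar\alpha}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\title{The determination of the Qiu--Sterman function\\
       by the scale dependence of $g_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Qiu--Sterman function, which governs single transverse spin asymmetries,
is usually tied to the twist-three part of $g_2$ through a model for the range
of the gluon field. We show that the scale dependence of $g_2$ can replace this
model. With one-loop evolution, the twist-three part of $g_2^p-g_2^n$ in any
interval of $Q^2$ determines the whole $C$-even isovector quark--gluon
correlator, a function of two momentum fractions. This holds to all orders in
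the $1/N_c$ expansion, and without expansion for all but countably many $N_c$.
The information is carried by the $1/N_c^2$ terms of the evolution and is lost
at $N_c=\infty$. The integral of the Qiu--Sterman function obeys a convergent
sum rule whose first approximation is proportional to $d_2$. For the unexpanded
evolution at $N_c=3$ we obtain the first two approximations, while the general
statement remains open.
\end{abstract}

Measurements of $g_2$ and of transverse spin asymmetries in semi-inclusive
scattering have recently been combined in the first global fits of twist-three
quark--gluon correlations \cite{VPR,PV}. The two kinds of experiment see the
same correlator $T(x,x')$ in different ways. Single spin asymmetries measure
its diagonal $T(x,x)$, the Qiu--Sterman function \cite{QS}, where the gluon
carries no momentum. The twist-three part $\bar g_2$ of $g_2$ is an integral
over all gluon momenta.

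Ehrnsperger, Sch\"afer, Greiner and Mankiewicz \cite{ESGM} linked the two by
taking the gluon field to be constant across the nucleon. In their
normalization the result reads
\be\label{esgm}
\int_{-1}^1dx\,T(x,x)=-12\,c\,M^2R_0\int_0^1dx\,x^2\,\bar g_2(x)\;,
\ee
with the nucleon mass $M$ and an unknown length $cR_0$. Burkardt \cite{Bu}
interpreted the moment $d_2=3\int dx\,x^2\bar g_2$ as a transverse force and
the length as its effective range. Portela and Vladimirov \cite{PV} note that
evolution involves the whole correlator, but argue that even a very precise
measurement of a single observable would not determine it. Indeed, Ali, Braun
and Hiller \cite{ABH} found that for $N_c\to\infty$ each nonsinglet moment of
$\bar g_2$ evolves by itself, so that its scale dependence contains nothing
new. Braun, Korchemsky and Manashov \cite{BKM} showed that further operators
are admixed at order $1/N_c^2$, and studied the mixing numerically and
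semiclassically. Whether evolution can restore a lost variable has also been
asked for generalized parton distributions \cite{GPD}.

We shall prove that the $1/N_c^2$ admixture suffices to recover the $C$-even
isovector correlator completely, and we replace Eq.~(\ref{esgm}) by a sum rule
with no free parameter. Throughout we use massless quarks, isospin symmetry,
tree-level coefficient functions and one-loop evolution.

Let $x=x_3$ and $x'=-x_1$ be the quark momentum fractions, and let
$S(x,x')=\half\mathfrak S^+_{u-d}$ be the $C$-even combination of $T$ and its
axial partner $\Delta T$ \cite{BMP}, normalized as in \cite{PV}. It vanishes
unless $|x|,|x'|,|x-x'|\le1$, and
\be
S(x,x')=S(-x,-x')\;,\qquad S(x,x)=\half\,[\,T(x,x)+T(-x,-x)\,]\;.
\ee
From here on $T$ refers to $u-d$. We assume that $S$ is integrable. For even
$N$ we write
\be
m=N+3\;,\qquad l=N-k\;,\qquad
f_k=\int dx\,dx'\,x'^{\,k}x^l\,S(x,x')\;,
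\ee
and collect these local matrix elements in a polynomial of the light-cone
positions of antiquark, gluon and quark,
\be
f(z_1,z_2,z_3)=\sum_{k=0}^N\binom Nk f_k\,z_{21}^kz_{32}^l=\sum_{k=0}^Nc_k\,e_k\;.
\ee
Here $z_{ik}=z_i-z_k$, $e_k=z_{12}^kz_{32}^l$ and $c_k=(-1)^k\binom Nkf_k$.
For a sequence $g_k$ we put $\av g=\sum_kg_kc_k$. The operator product
expansion gives \cite{SV,BKM,VPR}
\be\label{mom}
M_N\equiv\int_0^1dx\,x^{N+2}\,\bar g_2^{\,p-n}
=\frac1{6m}\sum_k(l+1)f_k=\frac{(N+1)(N+2)}{6m}\,\Phi(f)\;,
\ee
where
\be
\Phi(f)=\int_0^1dw\,(1-w)f(0,w,1)\;,\qquad
\Phi_k\equiv\Phi(e_k)=(-1)^k\frac{k!\,(l+1)!}{(N+2)!}\;.
\ee
Thus one out of $N+1$ matrix elements is measured at a given
scale.\footnote{The opposite sign of $\Delta T$, which amounts to
$x\leftrightarrow x'$, is also in use. We take the labeling in which $\Phi$ is
an eigenvector of the kernel $H_0$ below, as required by \cite{ABH}. The
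diagonal $x=x'$ is not affected.}

With $\tau=b_0^{-1}\ln[\alpha_s(Q_0)/\alpha_s(Q)]$ and
$b_0=\frac{11}3N_c-\frac23n_f$ the evolution equation is $df/d\tau=-Hf$,
where \cite{BKL,BMP}
\be\label{H}
\begin{gathered}
H=N_cH_0-\frac1{N_c}H_1-3C_F\;,\\
H_0=\widehat\cH_{12}+\widehat\cH_{23}-2\cH^+_{12}\;,\qquad
H_1=\widehat\cH_{13}-\cH^+_{13}-\cH^e_{23}+2\cH^-_{12}\;.
\end{gathered}
\ee
Writing $\ab=1-\alpha$, $z_{ik}^\alpha=\ab z_i+\alpha z_k$, $j_1=j_3=1$,
$j_2=\frac32$, and suppressing spectators in the first two lines, one has
\be
\begin{aligned}
\widehat\cH_{ik}f&=\int_0^1\frac{d\alpha}\alpha\Big[2f
-\ab^{2j_i-1}f(z_{ik}^\alpha,z_k)-\ab^{2j_k-1}f(z_i,z_{ki}^\alpha)\Big]\;,\\
\cH^\pm_{ik}f&=\int_{\alpha+\beta\lessgtr1}d\alpha\,d\beta\;
\ab^{2j_i-2}\bar\beta^{2j_k-2}f(z_{ik}^\alpha,z_{ki}^\beta)\;,
\qquad0<\alpha,\beta<1\;,\\
\cH^e_{23}f&=\int_0^1d\alpha\,\ab\,f(z_1,z_{32}^\alpha,z_2)\;.
\end{aligned}
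\ee
The result of \cite{ABH} is $\Phi H_0=E_0\Phi$ with a number $E_0$. We remove
the factor $e^{3C_F\tau}$ from $f$ and set $t=N_c\tau$, $\epsilon=1/N_c^2$ and
$H_\epsilon=H_0-\epsilon H_1$. Then $df/dt=-H_\epsilon f$, and
\be\label{defect}
\Big(\frac d{dt}+E_0\Big)\Phi(f)=\epsilon\,v(f)\;,\qquad v=\Phi H_1\;.
\ee

The right-hand side of Eq.~(\ref{defect}) is indispensable. To see this, note
that $\int_0^1dw\,(1-w)[wx'+(1-w)x]^N$ is annihilated by
$(x'-x)\partial_x\partial_{x'}+\partial_x-2\partial_{x'}$. Hence all $M_N$
vanish for
\be
S=(x'-x)\,\partial_x\partial_{x'}\eta+\partial_{x'}\eta\;,\qquad
\eta=(x'-x)\,S_0(x,x')\;,
\ee
where $S_0$ is any smooth even function supported inside the allowed region.
But $S(x,x)=S_0(x,x)$ is arbitrary. At a single scale, therefore, $\bar g_2$
does not restrict the Qiu--Sterman function, and at $\epsilon=0$ the same is
true of $\bar g_2$ at all scales.

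To proceed we use the integrability of $H_0$. It commutes with the charge
$Q_{S^+}=\{L_{12}^2,L_{23}^2\}-\half L_{12}^2-\frac92L_{23}^2$
\cite{BDM,Be,DKM}. In our basis the two-particle Casimir operators act as
\[
\begin{aligned}
(L_{12}^2+\tfrac14)\,e_k&=(k+2)^2e_k+(k+2)\,l\,e_{k+1}\;,\\
(L_{23}^2+\tfrac14)\,e_k&=(l+2)^2e_k+(l+2)\,k\,e_{k-1}\;.
\end{aligned}
\]
For $L=\half(Q_{S^+}-m^2-\frac38)$ this gives
$Le_k=L_k^+e_{k+1}+L_k^0e_k+L_k^-e_{k-1}$ with
\be
\begin{gathered}
L_k^+=(k+2)\,l(l+1)(l+2)\;,\qquad L_k^-=k^2(k+3)(l+2)\;,\\
L_k^0=2(l+2)\,[\,k(k+3)(l+1)+l\,]\;.
\end{gathered}
\ee
Equivalently, on a sequence $g$,
\be\label{grad}
\begin{gathered}
(gL)_k=(l+2)\,[\,l(k+2)\nabla_k+k(k+3)\nabla_{k-1}\,]\;,\\
\nabla_k=(l+1)g_{k+1}+(k+1)g_k\;.
\end{gathered}
\ee
In particular $\Phi L=0$. Since $L_k^+L_{k+1}^->0$, the eigenvalues $\lambda$
of $L$ are real and simple. One of them is zero. We call the other $N$
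eigenvectors the excited states. They satisfy $\Phi(f)=0$ and are eigenvectors
of $H_0$. We are going to show that, whenever $N+3$ is a prime, $v$ vanishes on
no excited state and no two excited states have the same energy.

Let us first compute $v$. By homogeneity and translation invariance the two
quark fields can always be moved back to $z_1=0$ and $z_3=1$. With
$f=f(0,w,1)$ on the right-hand sides and $\gamma=1-\alpha-\beta$,
\be
\begin{aligned}
\Phi(\widehat\cH_{13}f)&=\int_0^1\frac{d\alpha}\alpha\Big[2\Phi(f)
-\ab^m\!\int_{-\alpha/\ab}^1\!\!dw\,(1-w)f
-\ab^{m-1}\!\int_0^{1/\ab}\!\!dw\,(1-\ab w)f\Big],\\
\Phi(\cH^+_{13}f)&=\int_{\gamma>0}d\alpha\,d\beta\,\gamma^{m-2}
\int_{-\alpha/\gamma}^{\ab/\gamma}dw\,(\ab-\gamma w)f\;,\\
\Phi(\cH^e_{23}f)&=\int_0^1d\alpha\,\frac{\alpha^{m-1}}{\ab}
\int_1^{1/\alpha}dw\,(w-1)f\;,\\
\Phi(2\cH^-_{12}f)&=\int_0^1d\alpha\,\frac{\ab^m}{\alpha^2}
\int_{-\alpha/\ab}^0dw\,(\alpha+\ab w)f\;.
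\end{aligned}
\ee
We do the $w$ integration last and drop multiples of $\Phi$. Put $y=1/(1-w)$
for $w<0$, $y=1/w$ for $w>1$, and $I_n=\int_0^yd\alpha\,\alpha^n/\ab$. The
weights multiplying $f(0,w,1)$ are then
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{r|ccc}
&w<0&0<w<1&w>1\\\hline
\widehat\cH_{13}&-(1-w)I_m&-\frac1m&(w-1)I_{m-1}-\frac{y^{m-1}}m\\
-\cH^+_{13}&-\frac{y^{m-1}}{m^2-1}&-\frac1{m(m^2-1)}&-\frac{y^{m-1}}{m(m^2-1)}\\
-\cH^e_{23}&0&0&-(w-1)I_{m-1}\\
2\cH^-_{12}&[1-(m+1)w]I_m-y^m&0&0
\end{array}
\]
Adding the columns and inserting $f=e_k$ we find
$v(f)={\rm const}\cdot\Phi(f)+m\av\omega$ with
\be\label{omega}
\omega_k=\sigma_k-\frac1{m^2-1}\Big[\frac m{k+1}+\frac1{l+1}
+(-1)^k\frac{k!\,l!}{(N+1)!}\Big]\;.
\ee
Here $\sigma_k=\int_0^1dy\,(1-y)^{k+1}s(y)$ and
$s(y)=\sum_{j\ge0}y^j/(m+j)$. From $ys'+ms=1/(1-y)$ a partial integration
gives
\be\label{sigma}
(l+1)\sigma_k+(k+1)\sigma_{k-1}=\frac1{k+1}\;,\qquad
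\sigma_{-1}=\frac{h_{m-1}}{m-1}\;,
\ee
where $h_n=1+\half+\dots+\frac1n$.

To evaluate $\av\omega$ on the excited states we need a symmetry of $L$ which,
to our knowledge, has not been noticed before. The interchange $\Pi$ of quark
and antiquark, $\Pi e_k=e_{N-k}$, does not commute with $L$. This can be
repaired. Define $We_k=W_k^+e_{k+1}+W_k^0e_k+W_k^-e_{k-1}$ by
\be
\begin{gathered}
W_k^+=(k+2)\,l^2(l+1)\;,\qquad W_k^-=k(k+2)(k+3)(l+2)\;,\\
W_k^0=2(k+1)(k+3)(l+1)^2\;.
\end{gathered}
\ee
Multiplying out, both $WLe_k$ and $\Pi L\Pi We_k$ equal
\be
\begin{aligned}
&W_k^+(k+3)(l+2)\,\big[(l-1)^2e_{k+2}+2(2kl+k+3l)\,e_{k+1}\big]\\
&\quad+3W_k^0(k+2)(l+2)(kl+k+l)\,e_k\\
&\quad+W_k^-(k+1)\,\big[2(l+2)(2kl+3k+l)\,e_{k-1}+k(k-1)(l+3)\,e_{k-2}\big]\;.
\end{aligned}
\ee
So $R=\Pi W$ commutes with $L$. Furthermore $R^2e_0$ and $(L+2)(L+2m^2)e_0$
both equal
\[
\begin{aligned}
4(N+1)^2(2N+3)^2e_0&+4N(N+1)(N+2)(7N^2+12N+9)\,e_1\\
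&+6(N-1)N^2(N+1)^2(N+2)\,e_2\;.
\end{aligned}
\]
As the vectors $L^je_0$ span the whole space, the two operators coincide. Each
eigenvector of $L$ is therefore an eigenvector of $R$, with an eigenvalue
$\rho$ obeying
\be\label{rho}
\rho^2=(\lambda+2)(\lambda+2m^2)\;.
\ee
The sums of the matrix elements are
\be\label{sums}
\begin{aligned}
L_k^++L_k^0+L_k^-&=(m-1)(l+2)\,[(m-2)(k+2)-2]\;,\\
W_k^++W_k^0+W_k^-&=L_k^++L_k^0+L_k^-+2(m-1)(k+2)-2\;.
\end{aligned}
\ee
Since $\Pi$ leaves $\av1$ unchanged, every eigenvector satisfies
\be\label{key}
2(m-1)\av{k+2}=(\rho-\lambda+2)\av1\;.
\ee

Now let $m=p\ge5$ be a prime, and consider an excited state. We show that
$\av\omega\ne0$ by computing modulo $p$. The matrices $L$ and $R$ have integer
entries, so $\lambda$ and $\rho$ are algebraic integers. Choose a prime ideal
$\mathfrak p$ above $p$ in the field generated by $\lambda$. Scale the state so
that the $c_k$ are $\mathfrak p$-integral and not all divisible by
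$\mathfrak p$, and let $\equiv$ denote congruence modulo $\mathfrak p$. We have
$l\equiv-(k+3)$. From $\binom{p-1}{k+1}\equiv(-1)^{k+1}$ it follows that
$\Phi_k\equiv-1/(k+1)$, and so
\be\label{orth}
\Big\langle\frac1{k+1}\Big\rangle\equiv0\;.
\ee
Because $L_k^+\not\equiv0$ for $k<N$, the eigenvalue equation determines all
$c_k$ modulo $\mathfrak p$ from $c_N$. Thus $c_N\not\equiv0$. Moreover
$Le_N\equiv0$. If $\lambda\equiv0$ the state would be congruent to $c_Ne_N$,
in conflict with Eq.~(\ref{orth}). Next, for $g_k=1/(k+2)$ one has
$\nabla_k\equiv-1/[(k+2)(k+3)]$ when $k<N$, and Eq.~(\ref{grad}) gives
$(\lambda+2)\av g\equiv-2c_N$. Together with Eq.~(\ref{rho}) we conclude that
\be\label{units}
\lambda\not\equiv0\;,\qquad\lambda+2\not\equiv0\;,\qquad
\rho^2\equiv\lambda(\lambda+2)\not\equiv0\;.
\ee

We also have $\av1\not\equiv0$. Otherwise Eq.~(\ref{key}) would give
$\av k\equiv0$ too. For $g_k=k^d$ the sequence $gL$ is a polynomial in $k$ with
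integer coefficients and leading term $-(d+1-m)(d+2-m)k^{d+2}$. This
coefficient is prime to $p$ for $d\le N-2$. From $\av{gL}=\lambda\av g$ we would
get $\av{k^d}\equiv0$ for all $d\le N$, and by Vandermonde's determinant all
$c_k\equiv0$.

Since $h_{p-1}\equiv0$, Eq.~(\ref{sigma}) is solved modulo $p$ by
$\sigma_k\equiv-h_{k+1}/(k+2)$. Equation (\ref{omega}) then becomes
$\omega_k\equiv\sigma_k-1/(k+1)$. For $g=\sigma$ and $k<N$ one finds
\[
\nabla_k\equiv\frac{h_{k+1}+k+2}{(k+2)(k+3)}\;,\qquad
l(k+2)\nabla_k\equiv-(h_{k+1}+k+2)\;.
\]
The second relation may also be used in Eq.~(\ref{grad}) at $k=N$, where both
sides vanish because $h_{p-2}\equiv1$. The harmonic numbers then cancel in
\be
(\sigma L)_k+2\sigma_k\equiv k+4-\frac2{k+1}\;.
\ee
With Eqs.~(\ref{orth}) and (\ref{key}) this yields
\be
(\lambda+2)\av\omega\equiv\av{k+2}+2\av1\equiv\half(\lambda+2-\rho)\av1\;.
\ee
Finally $(\lambda+2-\rho)(\lambda+2+\rho)\equiv2(\lambda+2)\not\equiv0$. Hence
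\be\label{first}
v\ne0\quad\text{on every excited state, if $N+3$ is prime.}
\ee

Let us now turn to the energies. In \cite{BKM} the absence of degeneracies is
taken from inspection of the spectrum. We prove it with the Baxter equation of
\cite{Be,DKM}, which we rederive in the form needed here. In terms of the
$f_k$,
\be\label{Lf}
(Lf)_k=L_k^0f_k-(k+1)(k+4)\,l(l+1)f_{k+1}-k(k+1)(l+2)(l+3)f_{k-1}\;.
\ee
Thus $L$ is symmetric with respect to
\[
(f,f')=\sum_k(k+2)(k+3)(l+1)(l+2)f_kf'_k\;,
\]
and so is $H_0$, which is a function of $L$. Take the vector with components
$\Psi_k(u)=\varphi_k(u)\chi_l(u)$, built from the continuous dual Hahn
polynomials
\[
\varphi_k={}_3F_2(-k,\tfrac32+u,\tfrac32-u;1,4;1)\;,\qquad
\chi_l={}_3F_2(-l,\tfrac32+u,\tfrac32-u;2,3;1)\;.
\]
With $\theta=\frac14-u^2$ their recurrence relations and difference equations
are \cite{KLS}
\be\label{hahn}
\begin{gathered}
(k+1)(k+4)\varphi_{k+1}+k(k+1)\varphi_{k-1}=(2k^2+6k+2-\theta)\varphi_k\;,\\
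(l+2)(l+3)\chi_{l+1}+l(l+1)\chi_{l-1}=(2l^2+6l+4-\theta)\chi_l\;,\\
X_++X_-=(k+\tfrac32+\theta^{-1})\varphi_k\;,\qquad
\tilde X_++\tilde X_-=(l+\tfrac32)\chi_l\;.
\end{gathered}
\ee
Here $X_\pm=B(\pm u)\varphi_k(u\pm1)$,
$\tilde X_\pm=\tilde B(\pm u)\chi_l(u\pm1)$ and
\[
B(u)=\frac{(u-\half)(u+\frac32)(u+\frac52)}{2u(2u+1)}\;,\qquad
\tilde B(u)=\frac{(u+\frac32)^2}{4u}\;.
\]
Call $\Sigma,\tilde\Sigma$ the left-hand sides of the two recurrences, and
$J,\tilde J$ the same expressions with the sign of the second term reversed.
Equation (\ref{Lf}) says that
$(L\Psi)_k=L_k^0\Psi_k-\half(\Sigma\tilde\Sigma-J\tilde J)$. Applying the
recurrence to the difference equation gives $J=(1+2u)X_++(1-2u)X_-$, and
likewise for $\tilde J$. Therefore
\[
\half J\tilde J-2\theta(X_++X_-)(\tilde X_++\tilde X_-)
=\Delta(u)\Psi_k(u+1)+\Delta(-u)\Psi_k(u-1)\;,
\]
with $\Delta(u)=(u-\half)(u+\frac52)(u+\frac32)^3/(4u)$. When $J\tilde J$ is
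eliminated and Eq.~(\ref{hahn}) is inserted, the explicit dependence on $k$
cancels:
\be\label{bax}
\begin{gathered}
L\Psi(u)=\Delta(u)\Psi(u+1)+\Delta(-u)\Psi(u-1)-V(u)\Psi(u)\;,\\
V(u)=1-(m^2-\tfrac32)\theta+\half\theta^2\;.
\end{gathered}
\ee

For an excited state $f$ put $q(u)=(f,\Psi(u))$, an even polynomial of degree
at most $2N$. It does not vanish at $u=\frac32$. Indeed $\Psi_k(\frac32)=1$ and
$(-1)^k\binom Nk\equiv\half(k+1)(k+2)$, so that
$q(\frac32)\equiv2\av{(k+2)(k+3)}$. The first line of Eq.~(\ref{sums}) gives
$\lambda\av1\equiv-2\av{(k+1)(k+3)}$. With Eq.~(\ref{key}) we obtain
$q(\frac32)\equiv-\rho\av1\not\equiv0$.

The vector $\Psi(\frac32)$ is the polynomial $z_{31}^N$. At the point
$(0,w,1)$,
\[
H_0z_{31}^N=\int_0^1\frac{d\alpha}\alpha\Big[4-2\ab^2
-(1-\alpha^3)(1-\alpha w)^N-\ab\,(\ab+\alpha w)^N\Big]\;,
\]
which has the components $3+h_k+h_{l+1}+2/[(k+1)(k+2)(k+3)]$. On the other
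hand the hypergeometric series give
\[
\varphi_k'(\tfrac32)=h_k+\frac2{(k+1)(k+2)(k+3)}-\frac13\;,\qquad
\chi_l'(\tfrac32)=h_{l+1}-1\;.
\]
So $H_0\Psi(\frac32)=\frac{13}3\Psi(\frac32)+\Psi'(\frac32)$, and the energy
of the state is
\be\label{en}
E=\frac{13}3+\frac{q'(\frac32)}{q(\frac32)}\;.
\ee
At $u=\half$ Eq.~(\ref{bax}) reduces to $\lambda q(\half)=0$. We can therefore
write $q=(u^2-\frac14)\tilde q$, where
\be\label{bax2}
(u+\tfrac52)(u+\tfrac32)^4\tilde q(u+1)+(u-\tfrac52)(u-\tfrac32)^4\tilde q(u-1)
=4u\,[\lambda+V(u)]\,\tilde q(u)\;.
\ee
For $\tilde q=u^{2n}$ the left-hand side starts as
$2u^{2n+5}+[4(n+4)^2-7]u^{2n+3}$, while $4uV=2u^5+(4m^2-7)u^3+\dots$ Hence
Eq.~(\ref{bax2}) is an eigenvalue problem for $\lambda$ in the $N$-dimensional
space of even polynomials of degree at most $2N-2$. Each eigenvalue has a
single eigenvector, because the equation fixes
$\tilde q(\frac52),\tilde q(\frac72),\dots$ in terms of $\tilde q(\frac32)$.

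All $N$ solutions can be found by the convexity argument of Yang and Yang
\cite{YY}. Let $\tilde q=\prod_{j=1}^{N-1}(u^2+\nu_j^2)$ with distinct
$\nu_j>0$. The left-hand side of Eq.~(\ref{bax2}) is divisible by $\tilde q$,
and then has the required form, if $Z(\nu_j)=\pi n_j$ with integers $n_j$ and
\be
Z(\nu)=\arctan\frac{2\nu}5+4\arctan\frac{2\nu}3
+\sum_i\big[\arctan(\nu-\nu_i)+\arctan(\nu+\nu_i)\big]\;.
\ee
The expressions $Z(\nu_j)-\pi n_j$ form the gradient of a strictly convex
function of the $\nu_j$. At infinity it behaves as
$\pi\sum_j(j+2)|\nu|_{(j)}-\pi\sum_jn_j\nu_j$, where the $|\nu|_{(j)}$ are the
moduli in increasing order. It therefore has a unique minimum for all real
$0<n_1<\dots<n_{N-1}$ with $n_j\le j+1$. As $Z$ is odd and increasing, the
$\nu_j$ at the minimum are positive and distinct. The $N$ ways of omitting one
number from $\{1,\dots,N\}$ give $N$ different solutions, which must be all of
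them. For these Eq.~(\ref{en}) reads
\be
E=\frac{35}6+\sum_{j=1}^{N-1}\frac3{\nu_j^2+\frac94}\;.
\ee
The Hessian of the convex function is positive definite, and its off-diagonal
elements $[1+(\nu_i+\nu_j)^2]^{-1}-[1+(\nu_i-\nu_j)^2]^{-1}$ are negative. Its
inverse thus has nonnegative elements and a positive diagonal. Raising one
$n_j$ continuously raises $\nu_j$ and lowers none of the other roots, so $E$
decreases strictly. The $N$ solutions arise from one another by a sequence of
such steps. Different excited states have different $\lambda$ and hence
belong to different solutions. It follows that
\be\label{second}
\text{the excited states have distinct energies, if $N+3$ is prime.}
\ee

We can now solve for the correlator. Let $\cN=\{0,2,4,8,10,14,\dots\}$ be the
set of $N$ for which $N+3$ is prime. Let $D_N(\epsilon)$ be the determinant of
the $N+1$ linear forms
\be\label{forms}
\Phi\;,\quad v\;,\quad vH_\epsilon\;,\quad\dots\;,\quad vH_\epsilon^{N-1}\;.
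\ee
It is a polynomial in $\epsilon$ with rational coefficients. At $\epsilon=0$
the form $\Phi$ vanishes on the excited states, and on these the other $N$
forms give a Vandermonde matrix multiplied by the values of $v$. By
Eqs.~(\ref{first}) and (\ref{second}),
\be\label{det}
D_N(0)\ne0\qquad\text{for all }N\in\cN\;.
\ee
According to Eq.~(\ref{defect}), the moment $M_N$ and its first $N$ derivatives
with respect to $t$ give the values of all the forms (\ref{forms}), at the
cost of one power of $\epsilon$. They therefore determine all $f_k$ whenever
$\epsilon D_N(\epsilon)\ne0$. The inverse of the matrix (\ref{forms}) is
regular at $\epsilon=0$, so $M_N$ through order $\epsilon^{j+1}$ determines the
$f_k$ through order $\epsilon^j$.

The moments with $N\in\cN$ are enough. M\"untz's theorem \cite{BE} states that
powers $y^N$, including $N=0$, span a dense subspace of the continuous
functions on $[0,1]$ if $\sum_{N>0}1/N$ diverges. This is the case for $\cN$,
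because the sum of the reciprocal primes diverges. Suppose that all $f_k$
vanish for $N\in\cN$. The projection of $S$ onto any direction in the $(x,x')$
plane is an even function of compact support with vanishing moments of order
$N\in\cN$, and hence is zero. Then the Fourier transform of $S$ vanishes, and
$S=0$. By linearity we arrive at our main result.

{\it The function $\bar g_2^{\,p-n}(x,Q^2)$, given for $0<x<1$ and $Q^2$ in any
interval, determines $S(x,x')$ and in particular $T(x,x)+T(-x,-x)$. In the
$1/N_c$ expansion, $\bar g_2$ through relative order $1/N_c^{2j+2}$ determines
$S$ through relative order $1/N_c^{2j}$, for every $j\ge0$. Without expansion
the statement holds for all $N_c$ outside a countable set of algebraic numbers,
to which each $N\in\cN$ contributes finitely many.}

For the left-hand side of Eq.~(\ref{esgm}) the inversion can be written
explicitly. Consider the distribution in the gluon momentum fraction,
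\be
F(\xi)=\int dx\,S(x,x+\xi)=F(-\xi)\;,\qquad F(0)=\int_{-1}^1dx\,T(x,x)\;.
\ee
Its $N$-th moment is $\av1$. Expanding this linear form in the basis
$\Phi,\Phi H,\dots,\Phi H^N$ defines a unique polynomial $P_N$ of degree at
most $N$, with coefficients rational in $N_c$, such that
\be
\int_{-1}^1d\xi\,\xi^NF(\xi)=P_N\Big(-\frac d{d\tau}\Big)M_N\;.
\ee
Let $N_0=0,N_1=2,\dots$ enumerate $\cN$ and put $r_j=N_j+1$. Following
Hausdorff, Hirschman and Widder \cite{HW} we form the Mellin convolution $K_n$
of the probability densities $r_j\xi^{r_j-1}$ on $[0,1]$ for $j=0,\dots,n$. It
is positive, and partial fractions give
\[
\int_0^1d\xi\,\xi^\delta K_n=\prod_{j=0}^n\frac{r_j}{r_j+\delta}\;,\qquad
K_n=\sum_{j=0}^na_{nj}\,\xi^{N_j}\;,\qquad
a_{nj}=r_j\prod_{i\le n,\,i\ne j}\frac{r_i}{r_i-r_j}\;.
\]
For $\delta>0$ the product tends to zero, so $K_n$ concentrates at $\xi=0$. If
$F$ is bounded, and continuous at $\xi=0$, we obtain
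\be\label{sumrule}
\int_{-1}^1dx\,T(x,x)=\lim_{n\to\infty}\;\frac12\sum_{j=0}^na_{nj}\,
P_{N_j}\Big(-\frac d{d\tau}\Big)\int_0^1dx\,x^{N_j+2}\,\bar g_2^{\,p-n}(x,Q^2)\;.
\ee
This sum rule takes the place of Eq.~(\ref{esgm}). It holds for every
non-exceptional $N_c$, and order by order in $1/N_c$ if each order of $F$ has
the stated regularity. If $|F(\xi)-F(0)|\le C|\xi|^\delta$, the error of the
$n$-th approximation is at most $C\prod_{j\le n}r_j/(r_j+\delta)$.

The approximation $n=0$ is $9M_0=3d_2^{\,p-n}$ and has the form of
Eq.~(\ref{esgm}). It replaces the integral of the gluon field along the light
cone by its local value times $\pi/P^+$. In the language of \cite{ESGM} this
means $cR_0=\pi/(2M)\approx0.33$~fm, at the lower end of the range assumed
there. The next approximation can be given for $N_c=3$ without any expansion.
On $(f_0,f_1,f_2)$ for $N=2$, Eq.~(\ref{H}) becomes
\be
H=\frac1{180}\begin{pmatrix}2225&-375&-15\\-305&2565&-185\\-72&-393&2546
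\end{pmatrix}\;,
\ee
whose lowest eigenvalue agrees with the value $10.891$ tabulated in
\cite{BKM}. One checks that
\[
(3,2,1)\,\big[1681+1296\,(H-15)(H-\tfrac{953}{90})\big]=1610\,(1,-2,1)\;,
\]
and therefore
\be\label{curv}
\int_{-1}^1d\xi\,\xi^2F(\xi)=\frac3{161}\Big[1681+1296\Big(\frac d{d\tau}+15\Big)
\Big(\frac d{d\tau}+\frac{953}{90}\Big)\Big]\int_0^1dx\,x^4\,\bar g_2^{\,p-n}\;.
\ee
The approximation $n=1$ is $\frac92d_2^{\,p-n}-\frac34\int d\xi\,\xi^2F$.
Equation (\ref{curv}) gives the curvature of the transverse force along the
path of the struck quark, a quantity which Burkardt proposed to take from the
lattice \cite{Bu}, in terms of inclusive data.

Note, however, the limits of these results. We have not proved that $N_c=3$ is
non-exceptional. Uniqueness for the unexpanded evolution would follow if
$D_N(\frac19)\ne0$ for a set of even $N$ with divergent sum of reciprocals. We
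have this only for $N=0$ and $2$, although the numerical results of \cite{BKM}
indicate it for $N=4$ and $6$ as well. The $C$-odd part of the correlator does
not enter photon exchange, and the singlet part, which mixes with three-gluon
operators, is not treated. Uniqueness also does not mean stability. The mixing
coefficients listed in \cite{BKM} are a few percent or less, and the error
bound for Eq.~(\ref{sumrule}) falls only like a power of $\ln n$. Direct
measurements of single spin asymmetries will thus remain the practical source
for $T(x,x)$. In the $1/N_c$ expansion, however, the isovector combination
$T(x,x)+T(-x,-x)$ which they measure is already fixed by $g_2$.

\end{document}
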